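\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{Counting components of random lemniscates with the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be a monic polynomial with $n$ independent random zeros. Ghosh proved that the
mean number of components of $\{|P_n|<1\}$ has order $\sqrt n$ when the zeros are uniform
in the unit disk, and is asymptotic to $n/2$ when they are uniform on the unit circle. We
deduce both theorems from the central limit theorem and one elementary deterministic
inequality, which comes from computing the discriminant in two ways. No critical point
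has to be located. A short additional computation recovers the exact constant for the
disk, recently found by Ghosh, Ramachandran and Shekhar.
\end{abstract}

\maketitle

\section{Introduction}

For a monic polynomial $Q$ of degree $n$, write $\Lambda(Q)=\{z\in\mathbb C:|Q(z)|<1\}$
for its unit lemniscate and $C(\Lambda(Q))$ for the number of connected components of this
set. Every component contains a zero, and a zero at which $|Q'|$ is large tends to have a
component to itself. We show that counting such zeros also bounds $C(\Lambda(Q))$ from
above, up to an explicit error. When the zeros are independent, this reduces the expected
number of components to a question about one sum of independent random variables.

\subsection{Motivation and Previous Results}
Questions about the components of lemniscates go back to Erd\H{o}s, Herzog and Piranian
\cite{EHP}; see \cite{GR} for recent work on the extremal problem. For random
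coefficients, the expected number of components was studied by Lundberg and Ramachandran
\cite{LR} for Kac polynomials, and by Lerario and Lundberg \cite{LL} and Kabluchko and
Wigman \cite{KW} for rational functions.

For random zeros, Ghosh \cite{G} proved Theorems \ref{disk} and \ref{circle} below. His
lower bounds count components that contain a single zero. His two upper bounds use
different methods. In the disk, most zeros are paired with a nearby critical point, using
estimates of Kabluchko and Seidel \cite{KS}. On the circle, small disks containing many
zeros are shown to lie in the lemniscate. These arguments require estimates for
derivatives of all orders. In 2026, Ghosh, Ramachandran and Shekhar \cite{GRS} sharpened
Theorem \ref{disk} to Theorem \ref{sharp}. They use a Kac--Rice formula for the critical
points, an Edgeworth expansion, and a small ball estimate for heavy-tailed sums in the
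large deviation regime.

\subsection{Main Results}
We give new proofs of these three theorems.

\textbf{Setting and notations:} Let $X,X_1,X_2,\dots$ be independent with common law
$\mu$, and put
\[
P_n(z)=\prod_{j=1}^n(z-X_j),\qquad \Lambda_n=\Lambda(P_n),\qquad n\ge2.
\]
We write $\D$ for the unit disk, $\mathbb S^1$ for the unit circle, $Z$ for a standard
normal variable, and $c$ for a positive absolute constant, not always the same one.

\begin{thm}[Ghosh]\label{disk}
If $\mu$ is uniform on $\D$, there are absolute constants $C_1,C_2>0$ such that
\[
C_1\sqrt n\le \E[C(\Lambda_n)]\le C_2\sqrt n\qquad\text{for all large }n.
\]
\end{thm}

\begin{thm}[Ghosh]\label{circle}
If $\mu$ is uniform on $\mathbb S^1$, then $\E[C(\Lambda_n)]/n\to 1/2$.
\end{thm}

\begin{thm}[Ghosh, Ramachandran, Shekhar]\label{sharp}
If $\mu$ is uniform on $\D$, then
\[
\lim_{n\to\infty}\frac{\E[C(\Lambda_n)]}{\sqrt n}=\sqrt{\frac{\zeta(2)-1}{\pi}}.
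\]
\end{thm}

\subsection{Remarks}
Several ingredients are borrowed. Lemma \ref{crit} is classical, and is also used in
\cite{G,GRS}. Lower bounds by isolating a zero inside a small circle appear in
\cite{LR,G}, and a related criterion involving only $Q'$ and the spacing of the zeros is
\cite[Lemma 3.4]{GR}. The normal approximation of $\log|P_n'(X_1)|$ is used in \cite{G},
and Lemma \ref{tail} is a counterpart of the computation of the expected area of
$\D\setminus\Lambda_n$ in \cite{GRS}. The discriminant identity \eqref{disc} is standard.

The new step, to the best of our knowledge, is Lemma \ref{key}, where this identity turns
the lower bound into an upper bound. No result of the papers just cited is assumed.
Theorems \ref{disk} and \ref{circle} do not depend on Section \ref{secsharp}. We do not
pursue the rate of convergence in Theorem \ref{sharp}, which is also treated in \cite{GRS}.

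\subsection{Heuristics and ideas of proof}
Near a zero $z_j$ one expects $Q(z_j+u)\approx Q'(z_j)\,ue^{Tu}$, where
$T=\sum_{k\ne j}(z_j-z_k)^{-1}$. This model has a critical point at $u=-1/T$, as in the
pairing results of \cite{H,KS}, and its critical value has modulus $|Q'(z_j)|/(e|T|)$.

We never justify this approximation. We only prove a one-sided version of it, which holds
for every polynomial with simple zeros and bounds each critical value from below. The
\emph{product} of the critical values is known exactly from the discriminant. Since no
factor falls short of its lower bound, only a few can exceed it by much. This suffices,
because the critical values determine the number of components.

\section{Preliminary Lemmas}

We first recall two textbook results, for which see \cite[Chapter 3]{D} and
\cite[Chapter 1]{S}.

\begin{thm}[Lyapunov]\label{clt}
For each $n$, let $Y_{n,1},\dots,Y_{n,n}$ be i.i.d.\ real random variables. If
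$\sup_n\E|Y_{n,1}|^3<\infty$ and $\Var Y_{n,1}\to\sigma^2>0$, then
$n^{-1/2}\sum_k(Y_{n,k}-\E Y_{n,k})\to\sigma Z$ in distribution.
\end{thm}

\begin{thm}[Riemann--Hurwitz]\label{RH}
A proper holomorphic map of degree $d$ between bounded simply connected plane domains has
$d-1$ critical points, counted with multiplicity.
\end{thm}

In the next three lemmas, $Q(z)=\prod_{j=1}^n(z-z_j)$ has $n\ge2$ distinct zeros, and
$w_1,\dots,w_{n-1}$ are its critical points, listed with multiplicity.

\begin{Lemma}[Components and critical values]\label{crit}
For $t\in\mathbb R$, the set $\{|Q|<e^t\}$ has exactly $1+\#\{k:|Q(w_k)|\ge e^t\}$
components.
\end{Lemma}

\begin{proof}
Each component $U$ is bounded, and is simply connected by the maximum principle. Since
$|Q|=e^t$ on $\partial U$, the map $Q:U\to\{|w|<e^t\}$ is proper. Its degree $d_U\ge1$ is
the number of zeros in $U$, and $U$ contains $d_U-1$ critical points by Theorem \ref{RH}.
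If there are $m$ components, they therefore contain $n-m$ critical points in all, which
leaves $m-1$ outside.
\end{proof}

To each zero we attach two numbers:
\begin{equation}\label{def}
R_j=\Big|\sum_{k\ne j}\frac1{z_j-z_k}\Big|
   +2\Big(\sum_{k\ne j}\frac1{|z_j-z_k|^2}\Big)^{1/2},
\qquad a_j=\log\frac{|Q'(z_j)|}{eR_j}.
\end{equation}

\begin{Lemma}[Isolating a zero]\label{iso}
If $t\le a_j$, then $z_j$ is the only zero in its component of $\{|Q|<e^t\}$.
\end{Lemma}

\begin{proof}
Let $z$ lie on the circle $|z-z_j|=1/R_j$, and put $x_k=(z-z_j)/(z_j-z_k)$ for $k\ne j$.
Then
\[
Q(z)=(z-z_j)\,Q'(z_j)\prod_{k\ne j}(1+x_k),\qquad
\Big|\sum_{k\ne j} x_k\Big|+2\Big(\sum_{k\ne j}|x_k|^2\Big)^{1/2}=1 .
\]
In particular $|x_k|\le\frac12$, so all the other zeros lie outside the circle. For
$|x|\le\frac12$ the power series gives $|\log(1+x)-x|\le|x|^2$, and so
\[
\sum_{k\ne j}\log|1+x_k|\ge-\Big|\sum_{k\ne j} x_k\Big|-\sum_{k\ne j}|x_k|^2\ge-1 .
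\]
Thus $|Q|\ge e^{a_j}\ge e^t$ on the circle, and the component of $z_j$ stays inside it.
\end{proof}

\begin{Lemma}[Two-sided count]\label{key}
Let $\Delta=\min_j a_j+\sum_{j=1}^n\log(eR_j/n)$. Then $\Delta\ge0$, and for every $h>0$,
\[
\#\{j:a_j\ge0\}\ \le\ C(\Lambda(Q))\ \le\ 1+\#\{j:a_j\ge-h\}+\frac{\Delta}{h}.
\]
\end{Lemma}

\begin{proof}
The lower bound is Lemma \ref{iso} with $t=0$. For the upper bound put
$b_k=\log|Q(w_k)|$, which is finite because the zeros are simple. Relabel so that
$a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_{n-1}$.

Fix $k\le n-1$. By Lemma \ref{iso}, each of $z_1,\dots,z_k$ is the only zero in its
component of $\{|Q|<e^{a_k}\}$. The zero $z_n$ lies in yet another component, so there are
at least $k+1$. By Lemma \ref{crit}, at least $k$ of the $b_i$ are at least $a_k$. That
is,
\begin{equation}\label{order}
b_k\ge a_k\qquad(1\le k\le n-1).
\end{equation}
On the other hand, $Q'(z)=n\prod_k(z-w_k)$ gives the discriminant identity
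\begin{equation}\label{disc}
\prod_{j=1}^n\frac{|Q'(z_j)|}{n}=\prod_{j=1}^n\prod_{k=1}^{n-1}|z_j-w_k|
=\prod_{k=1}^{n-1}|Q(w_k)| .
\end{equation}
Taking logarithms, we get $\sum_{j=1}^n\big(a_j+\log(eR_j/n)\big)=\sum_{k=1}^{n-1}b_k$, or
\[
\Delta=\sum_{k=1}^{n-1}(b_k-a_k).
\]
By \eqref{order} the terms of this sum are nonnegative, so at most $\Delta/h$ of them
exceed $h$. If $b_k\ge0$, then either $a_k\ge-h$ or $b_k-a_k>h$. Since
$C(\Lambda(Q))=1+\#\{k:b_k\ge0\}$ by Lemma \ref{crit}, the upper bound follows.
\end{proof}

From now on $Q=P_n$ and $z_j=X_j$, in the original order. In both models the zeros are
almost surely distinct and the pairs $(a_j,R_j)$ are identically distributed. Lemma
\ref{key} therefore gives
\begin{equation}\label{main}
n\,\PP(a_1\ge0)\ \le\ \E[C(\Lambda_n)]\ \le\ 1+n\,\PP(a_1\ge-h)+\frac{\E\Delta}{h}.
\end{equation}
Here
\begin{equation}\label{L}
a_1=L_n-1-\log R_1,\qquad L_n:=\sum_{k=2}^n\log|X_1-X_k| .
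\end{equation}
All distances between zeros are at most $2$, so \eqref{def} yields
\begin{equation}\label{R}
1\le R_1\le3\sum_{k=2}^n\frac1{|X_1-X_k|}.
\end{equation}
In particular $\min_ja_j\le a_1\le L_n\le n\log2$, and hence
\begin{equation}\label{Delta}
\E\Delta\le n\,\E\log(2eR_1/n).
\end{equation}
We will compute the mean of $L_n$ from the mean value formula
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\log|z-re^{i\theta}|\,d\theta=\log\max(|z|,r).
\end{equation}

\section{Proof of Theorem \ref{disk}}

Let $\mu$ be uniform on $\D$, and let $|z|\le1$. Integrating \eqref{mean} against
$2r\,dr$ on $[0,1]$ gives
\begin{equation}\label{pot}
\E\log|z-X|=-\tfrac12(1-|z|^2).
\end{equation}
Polar coordinates about $z$ give $\E f(|z-X|)\le2\int_0^2f(r)\,r\,dr$ for $f\ge0$, so
\begin{equation}\label{mom}
\E|z-X|^{-1}\le4,\qquad \E|z-X|^{-3/2}\le c,\qquad \E\big|\log|z-X|\big|^3\le c .
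\end{equation}
Write $\PP_z$ and $\E_z$ for probability and expectation with $X_1$ fixed at $z$. By
\eqref{R}, Jensen's inequality and \eqref{Delta}, in turn,
\begin{equation}\label{diskR}
\E_zR_1\le12n,\qquad 0\le\E_z\log R_1\le\log(12n),\qquad \E\Delta\le n\log(24e).
\end{equation}

\begin{Lemma}\label{tail}
Let $\sigma^2=\Var\log|1-X|>0$. For each $x\ge0$,
\[
\lim_{n\to\infty}\sqrt n\,\PP(a_1\ge-x\sqrt n)=g(x):=2\,\E(\sigma Z+x)^+ .
\]
\end{Lemma}

\begin{proof}
The variable $1-|X_1|^2$ is uniform on $[0,1]$. By rotation invariance,
\[
\sqrt n\,\PP(a_1\ge-x\sqrt n)=\int_0^{\sqrt n}p_n(s)\,ds,
\]
where $p_n(s)=\PP_\rho(a_1\ge-x\sqrt n)$ and $\rho=(1-s/\sqrt n)^{1/2}$. Under $\PP_\rho$,
the variable $L_n$ is a sum of $n-1$ independent copies of $\log|\rho-X|$. By \eqref{pot}
and \eqref{mom}, $L_n/\sqrt n$ has mean $-\frac{n-1}{2n}s\le-s/4$ and variance at most $c$.

Fix $s$ and let $n\to\infty$, so that $\rho\to1$. The third moment bound in \eqref{mom}
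gives $\Var\log|\rho-X|\to\sigma^2$ by uniform integrability. Theorem \ref{clt} then shows
that $L_n/\sqrt n\to\sigma Z-s/2$ in distribution. By \eqref{L} and \eqref{diskR},
$a_1/\sqrt n$ has the same limit. Hence $p_n(s)\to\PP(\sigma Z+x\ge s/2)$.

Since $a_1\le L_n$, Chebyshev's inequality gives $p_n(s)\le c/(s/4-x)^2$ for $s>4x$. As
also $p_n\le1$, dominated convergence applies, and the limit is
$\int_0^\infty\PP(\sigma Z+x\ge s/2)\,ds=g(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{disk}}]
Take $h=\sqrt n$ in \eqref{main}. By Lemma \ref{tail} and \eqref{diskR},
\[
g(0)-o(1)\le\frac{\E[C(\Lambda_n)]}{\sqrt n}\le g(1)+\log(24e)+o(1),
\]
and $g(0)=\sigma\sqrt{2/\pi}>0$.
\end{proof}

\section{Proof of Theorem \ref{circle}}

\begin{proof}[\textbf{Proof of Theorem \ref{circle}}]
Let $\mu$ be uniform on $\mathbb S^1$. The ratios $X_k/X_1$, $k\ge2$, are independent and
uniform on $\mathbb S^1$. So $L_n$ is a sum of $n-1$ independent copies of $\log|1-X|$,
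which has finite positive variance and, by \eqref{mean}, mean zero.

Since $\E|1-X|^{-1/2}<\infty$ and the square root is subadditive, \eqref{R} gives
$\E\sqrt{R_1}\le cn$. By Jensen's inequality,
\[
0\le\E\log R_1\le2\log(cn).
\]
It follows from \eqref{Delta} that $\E\Delta=O(n\log n)$. It follows from \eqref{L} and
the central limit theorem that $a_1/\sqrt n$ converges in distribution to a nondegenerate
centered normal variable. Thus $\PP(a_1\ge0)$ and $\PP(a_1\ge-n^{1/4})$ both tend to
$\frac12$. This proves the theorem, because \eqref{main} with $h=n^{1/4}$ reads
\[
\PP(a_1\ge0)\le\frac{\E[C(\Lambda_n)]}{n}
\le\PP(a_1\ge-n^{1/4})+O\Big(\frac{\log n}{n^{1/4}}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Let $\mu$ again be uniform on $\D$. Only the bound on $\E\Delta$ needs to be improved.

\begin{Lemma}\label{small}
We have $\E\Delta=o(n)$.
\end{Lemma}

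\begin{proof}
We know that $\Delta\ge0$ and
\[
\frac{\E\Delta}{n}=1+\frac1n\,\E\min_ja_j+\E\log\frac{R_1}{n}.
\]
It suffices to show that each of the last two terms has upper limit at most $-\frac12$.

Evaluating the partial fraction expansion $1/P_n(z)=\sum_j1/\big(P_n'(X_j)(z-X_j)\big)$ at
$z=0$ gives $\min_j|P_n'(X_j)|\le|P_n(0)|\sum_j|X_j|^{-1}$. Since
$a_j\le\log|P_n'(X_j)|$, we obtain from \eqref{pot}, \eqref{mom} and Jensen's inequality
that
\[
\E\min_ja_j\le-\frac n2+\log(4n).
\]

For the other term, fix $z\in\D\setminus\{0\}$. The mean of $1/(z-w)$ over the circle
$|w|=r$ is $1/z$ if $r<|z|$ and $0$ if $r>|z|$, so $\E(z-X)^{-1}=\bar z$. By the law of
large numbers, $\frac1n\sum_{k=2}^n(z-X_k)^{-1}\to\bar z$ in $L^1$. Also, by Jensen's
inequality and \eqref{mom},
\[
\E\Big(\sum_{k=2}^n|z-X_k|^{-2}\Big)^{1/2}
\le\E\Big(\sum_{k=2}^n|z-X_k|^{-3/2}\Big)^{2/3}\le(cn)^{2/3}.
\]
Hence $\E_zR_1/n\to|z|$. As $\E_zR_1/n\le12$, Jensen's inequality and the reverse Fatou
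lemma give
\[
\limsup_{n\to\infty}\E\log\frac{R_1}{n}
\le\limsup_{n\to\infty}\int_\D\log\frac{\E_zR_1}{n}\,d\mu(z)
\le\int_\D\log|z|\,d\mu(z)=-\frac12.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Fix $x>0$ and take $h=x\sqrt n$ in \eqref{main}. By Lemmas \ref{tail} and \ref{small},
\[
g(0)-o(1)\le\frac{\E[C(\Lambda_n)]}{\sqrt n}\le g(x)+o(1).
\]
Since $g(x)\le g(0)+2x$ and $x$ is arbitrary, the limit exists and equals
$g(0)=\sigma\sqrt{2/\pi}$. Finally, Parseval's identity for
$\log|1-re^{i\theta}|=-\sum_{k\ge1}r^k\cos(k\theta)/k$ gives
\[
\sigma^2=\int_0^1\sum_{k\ge1}\frac{r^{2k}}{2k^2}\,2r\,dr
=\frac12\sum_{k\ge1}\frac1{k^2(k+1)}=\frac{\zeta(2)-1}{2}.\qedhere
\]
\end{proof}

\end{document}
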